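\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weakly Ramanujan graphs are locally tree-like]{A short proof that weakly Ramanujan graphs are locally tree-like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\normalsize
We revisit the fact that a large graph with few outlying eigenvalues has few short cycles.
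Let $G_1, G_2, \ldots$ be finite connected graphs of growing size with the same universal cover $T$.
Huang and Rahman proved that if all but a vanishing fraction of the eigenvalues of $G_n$ are bounded
by the spectral radius of $T$, then most balls of any fixed radius in $G_n$ are trees.
We give a short proof, which pushes test functions down from $T$ to $G_n$ and takes a trace.
It uses neither graph limits nor the counting of walks by homotopy class.
The same two lemmas give the rigidity theorem for unimodular networks, and an explicit spectral gap
for infinite graphs with a cycle in every ball of a given radius.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

The subject of this paper is the way short cycles force eigenvalues of a graph out of the spectrum
of its universal cover. For a connected graph $G$ of bounded degree, write $A_G$ for the adjacency
operator on $\ell^2(G)$ and $\rho(G)$ for its norm. When $G$ is finite, write $|G|$ for the number
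of vertices and $\lm_1(G) \geq \lm_2(G) \geq \cdots$ for the eigenvalues of $A_G$.
The ball $B_r(v)$ is the subgraph induced on the vertices within distance $r$ of $v$.

Finite connected graphs $G_1, G_2, \ldots$ with the same universal cover $T$ are called
\emph{weakly Ramanujan} if
\begin{equation} \label{eqn:weak}
\#\{ i : |\lm_i(G_n)| > \rho(T) \} = o(|G_n|).
\end{equation}
Our aim is a simple proof of the main theorem of Huang and Rahman \cite{HR}, which answered a
question from \cite{Ra}.

\begin{theorem}[Huang--Rahman] \label{thm:main}
If $G_1, G_2, \ldots$ are weakly Ramanujan and $|G_n| \to \infty$, then for every $r$,
$$ \#\{ v \in G_n : B_r(v) \text{ contains a cycle} \} = o(|G_n|). $$
\end{theorem}

Two comments on the statement are in order. The graphs may have leaves, loops and multiple edges.
Also, the proof uses \eqref{eqn:weak} only through its consequence $\eta(G_n) \to 0$, where
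$$ \eta(G) = \frac{1}{|G|} \sum_i \max\{\lm_i(G) - \rho(T),\, 0\}. $$

For regular graphs, Theorem \ref{thm:main} is due to Ab\'ert, Glasner and Vir\'ag \cite{AGV}, who
extended Kesten's theorem on Cayley graphs \cite{Ks}. Lyons and Peres \cite{LP} found another
approach to the regular case through non-backtracking walks, and Fr\k{a}czyk \cite{Fr} gave a short
version of the Ab\'ert--Glasner--Vir\'ag argument for Schreier graphs, which are again regular.
The only proof we know in the general case is that of \cite{HR}. It passes to a Benjamini--Schramm
limit and cuts long closed walks into segments. Following \cite{AGV}, it bounds the chance that such
a walk is null-homotopic by a product of norms of Markov operators on the fundamental group, and
then estimates this product by mass transport.

We work with Rayleigh quotients on the finite graph itself. A function on $T$ is pushed down to $G$
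by taking its $\ell^2$ norm on each fibre. This preserves the norm, and by Cauchy--Schwarz it cannot
decrease the quadratic form. Near two cycles the Cauchy--Schwarz inequality has definite slack,
because a free group of rank two has no almost invariant vector. We apply this to one nearly optimal
function for each vertex of $G$ and add up the gains.

Several ingredients are borrowed. The push-down is a standard device, used for Riemannian coverings
by Ballmann, Matthiesen and Polymerakis \cite[Section 4]{BMP}; in that setting, non-amenability over
a compact piece of the base is exploited in \cite{Po}. Identity \eqref{eqn:gain} below is a relative
of the ground state representation used in \cite{CSZ}. The idea of passing from one cycle to two, in
order to apply Kesten's bound, comes from \cite{AGV, HR}, and the comparison between orbits of $T$
has a counterpart in \cite{HR}. What we have not seen elsewhere is their combination with a trace and
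with powers of a fixed resolvent as test functions. These powers become optimal while the ratio of
neighbouring values stays bounded, so the gain does not deteriorate.

The method also gives an explicit spectral gap for a single graph.

\begin{theorem} \label{thm:gap}
Let $G$ be a connected graph, finite or infinite, with degrees at most $\Delta$ and universal cover $T$.
If every ball of radius $R$ in $G$ contains at least two cycles, then
$$ \rho(G) \geq \rho(T) + (4R+2)^{-2} (2\Delta)^{-3R}. $$
\end{theorem}

For finite graphs the strict inequality $\rho(G) > \rho(T)$ is the substantial half of
\cite[Theorem 2]{HR}. It goes back to Sy and Sunada \cite{SS}; see \cite{CSZ} for comparison estimates.
If $G$ is infinite and every ball of radius $r$ contains a cycle, then Theorem \ref{thm:gap} applies
with $R = 3r+1$, since each ball of that radius contains two disjoint balls of radius $r$.
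This provides the effective gap asked for at the end of \cite{HR}. The regular case is in \cite{AGV}.

Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to an inequality for one finite graph, and
Section \ref{sec:inequality} proves that inequality. These two sections contain the entire proof.
Section \ref{sec:more} derives Theorem \ref{thm:gap} and the rigidity theorem of \cite{HR} for infinite
random graphs. Section \ref{sec:questions} lists what is left open.

\section{A reduction to balls with two cycles} \label{sec:reduction}

We first fix conventions. A loop adds $2$ to the degree of its vertex, so that
$\ip{A_G f}{f} = 2 \sum_{e = vw} f(v) f(w)$, with one term for each edge.
Loops and pairs of parallel edges count as cycles. Throughout, $\Delta \geq 1$ bounds the degrees and
$K = 2\Delta$. A ball of radius $r$ then has at most $K^r$ vertices. Define
$$ S_R = S_R(G) = \{ v \in G : B_R(v) \text{ contains at least two cycles} \}. $$
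The two cycles must be distinct, but they may overlap.

\begin{prop} \label{prop:key}
Let $T$ be the universal cover of a finite graph and let $R \geq 0$. There are a constant $C$ and a
sequence $\eps_j \to 0$ such that every finite connected graph $G$ with universal cover $T$ satisfies
$$ \frac{|S_R(G)|}{|G|} \leq C \big( \eps_j + 4^j \eta(G) \big) \qquad \text{for all } j \geq 1. $$
\end{prop}

The proposition controls the vertices that are close to two cycles. Those close to an isolated cycle
are rare in any large connected graph.

\begin{lemma} \label{lem:isolated}
Let $G$ be connected, let $r, s \geq 1$, and let $U$ be the set of vertices $v \notin S_{r+2s}$ such
that $B_r(v)$ contains a cycle. Every ball of radius $s$ contains at most $K^{2r}$ vertices of $U$.
If $s \leq |G| < \infty$, then $|U| \leq K^{2r} |G| / s$.
\end{lemma}

\begin{proof}
Suppose $v, w \in U$ lie in one ball of radius $s$. Then $B_r(v)$ and $B_r(w)$ both lie in
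$B_{r+2s}(v)$, which has only one cycle. Both contain that cycle, so $w \in B_{2r}(v)$.
This gives the first claim. For the second, count the pairs $(u,v)$ with $v \in U$ and
$\dist(u,v) \leq s$. Each $v \in U$ is in at least $s$ pairs, and each $u \in G$ is in at most $K^{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All eigenvalues are at most $\Delta$, so \eqref{eqn:weak} gives $\eta(G_n) \to 0$.
Letting $n \to \infty$ and then $j \to \infty$ in Proposition \ref{prop:key}, we get
$|S_R(G_n)| = o(|G_n|)$ for every $R$. By Lemma \ref{lem:isolated}, for each fixed $s$, the fraction of
vertices of $G_n$ whose $r$-ball contains a cycle is at most $K^{2r}/s + o(1)$. Now let $s \to \infty$.
\end{proof}

\section{A spectral inequality} \label{sec:inequality}

In this section $G$ is a connected graph, possibly infinite, with universal cover $\pi : T \to G$,
and $\rho = \rho(T)$. We use the following textbook facts.

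The deck group $\Gamma \leq \Aut(T)$ permutes the lifts of any vertex or edge of $G$ simply transitively.
If $\pi(x) = v$, lifting closed walks from $x$ identifies $\pi_1(G,v)$ with $\Gamma$, and the edges
outside a spanning tree of $G$ give a free basis of this group \cite[Sections 1.3 and 1.A]{Ha}.
Finally, for every connected graph $H$ of bounded degree and every vertex $x$ of $H$,
\begin{equation} \label{eqn:walks}
\rho(H) = \lim_{k \to \infty} \ip{A_H^{2k} \delta_x}{\delta_x}^{1/2k};
\end{equation}
see \cite{MW}.

\subsection{Pushing functions down}

Call a function on a graph \emph{tame} if it is positive and its values at adjacent vertices differ
by a factor of at most $K$. The \emph{push-down} of $f \in \ell^2(T)$ is
$$ \bar f(v) = \Big( \sum_{x \in \pi^{-1}(v)} f(x)^2 \Big)^{1/2}, \qquad v \in G. $$
Clearly $\|\bar f\| = \|f\|$. If $f$ is tame then so is $\bar f$, because the lifts of an edge give a
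bijection between the fibres over its ends.

\begin{lemma} \label{lem:push}
Let $c_R = (4R+2)^{-2} K^{-3R}$. Every tame $f \in \ell^2(T)$ satisfies
$$ \ip{A_G \bar f}{\bar f} \geq \ip{A_T f}{f} + c_R \sum_{v \in S_R} \bar f(v)^2. $$
\end{lemma}

\begin{proof}
For $x \in T$ define a unit vector $\xi_x \in \ell^2(\Gamma)$ by
$\xi_x(\gamma) = f(\gamma x) / \bar f(\pi(x))$. Then $\xi_{ax}(\gamma) = \xi_x(\gamma a)$ for $a \in \Gamma$.
So if $xy$ is a lift of an edge $e = vw$ of $G$, the number $d(e) = \|\xi_x - \xi_y\|$ does not
depend on the lift. The lifts of $e$ contribute
$$ 2 \sum_{\gamma \in \Gamma} f(\gamma x) f(\gamma y) = 2 \bar f(v) \bar f(w) \ip{\xi_x}{\xi_y}
= \bar f(v) \bar f(w) \big( 2 - d(e)^2 \big) $$
to $\ip{A_T f}{f}$. Summing over $e$ gives
\begin{equation} \label{eqn:gain}
\ip{A_G \bar f}{\bar f} - \ip{A_T f}{f} = \sum_{e = vw} \bar f(v) \bar f(w) \, d(e)^2.
\end{equation}

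Fix $v \in S_R$ and a lift $x$ of $v$. We look for an edge near $v$ with $d(e)$ large.
At least two edges of $B_R(v)$ lie outside a breadth-first spanning tree of this ball rooted at $v$.
Together with the tree, they give two closed walks from $v$ inside $B_R(v)$, each of length at most $2R+1$.
Let $ax$ and $bx$, with $a, b \in \Gamma$, be the endpoints of their lifts from $x$.
The tree extends to a spanning tree of $G$, so $a$ and $b$ belong to a free basis of $\Gamma$.

The graph $X$ on $\Gamma$ with edges $\{\gamma, \gamma a\}$ and $\{\gamma, \gamma b\}$ is therefore a
disjoint union of $4$-regular trees, and $\|A_X\| \leq 2\sqrt{3}$. (This is Kesten's bound \cite{Ks}.
To check it, root each tree and sum $2|pq| \leq p^2/\sqrt{3} + \sqrt{3}\, q^2$ over the edges, where $p$
and $q$ are the values of a function at the parent and the child.) Hence
$$ \|\xi_x - \xi_{ax}\|^2 + \|\xi_x - \xi_{bx}\|^2 = 4 - \ip{A_X \xi_x}{\xi_x} \geq 4 - 2\sqrt{3} > \tfrac12, $$
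and one of these two norms exceeds $1/2$. By the triangle inequality along the corresponding lifted
walk, some edge $e_v$ of $B_R(v)$ has $d(e_v) \geq 1/(4R+2)$.

Since $\bar f$ is tame, it is at least $K^{-R} \bar f(v)$ at both ends of $e_v$. The term of $e_v$ in
\eqref{eqn:gain} is thus at least $(4R+2)^{-2} K^{-2R} \bar f(v)^2$. A given edge equals $e_v$ for at
most $K^R$ vertices $v$, and the lemma follows.
\end{proof}

\subsection{Test functions on the tree}

For $j \geq 1$ and $x \in T$, let
$$ f_x = Q^j \delta_x, \qquad \text{where} \quad Q = (I - A_T/K)^{-1} = \sum_{i \geq 0} (A_T/K)^i. $$
We leave the dependence of $f_x$ on $j$ out of the notation.

\begin{lemma} \label{lem:test}
For all $x, y \in T$ and $\sigma \in \Aut(T)$:
\begin{enumerate}
\item $f_x(y) = f_y(x) = f_{\sigma x}(\sigma y)$, \ $f_x(x) \geq 1$, and $\sum_z f_x(z) \leq 2^j$;
\item $f_x$ is tame, and $\|f_y\| \leq K^{\dist(x,y)} \|f_x\|$;
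\item $\ip{A_T f_x}{f_x} / \|f_x\|^2 \to \rho$ as $j \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $A_T/K$ is symmetric, non-negative and $\Aut(T)$-invariant, with row sums at most $1/2$.
This gives (1).

All entries of $Q$ are positive, and $A_T Q^j = K(Q^j - Q^{j-1}) \leq K Q^j$ entrywise.
So $f_x > 0$ and $A_T f_x \leq K f_x$, which shows that $f_x$ is tame. Consequently
$f_y(z) = f_z(y) \leq K^{\dist(x,y)} f_z(x) = K^{\dist(x,y)} f_x(z)$ for every $z$, and (2) follows.

Let $\mu$ be the spectral measure of $A_T$ at $\delta_x$. It is symmetric because $T$ is bipartite,
so by \eqref{eqn:walks} the top of its support is $\rho$. The quotient in (3) is the mean of the
probability measure proportional to $(1 - t/K)^{-2j} \, d\mu(t)$. Since $(1 - t/K)^{-1}$ is positive
and strictly increasing on $[-\rho, \rho]$, these measures concentrate at $\rho$ as $j \to \infty$.
\end{proof}

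\subsection{Proof of Proposition \ref{prop:key}}

Suppose that $\Aut(T)$ has finitely many orbits on vertices, as it does when $T$ covers a finite graph.
Choose $D$ so that every vertex is within distance $D$ of every orbit, and put
$$ N = \max_{x \in T} \|f_x\|^2, \qquad
\eps_j = \max_{x \in T} \Big( \rho - \frac{\ip{A_T f_x}{f_x}}{\|f_x\|^2} \Big) \geq 0. $$
These are maxima of finitely many values, and they do not depend on $G$.
By Lemma \ref{lem:test}, we have $\eps_j \to 0$, $N \geq 1$, and $\|f_x\|^2 \geq K^{-2D} N$ for all $x$.

For $u, v \in G$ with lifts $\hat u, \hat v \in T$, define
$$ F(u,v) = \Big( \sum_{\gamma \in \Gamma} f_{\hat u}(\gamma \hat v)^2 \Big)^{1/2}. $$
The row $F_u = F(u, \cdot)$ is the push-down of $f_{\hat u}$. Since
$f_{\hat u}(\gamma \hat v) = f_{\hat v}(\gamma^{-1} \hat u)$, the matrix $F$ is symmetric and does not
depend on the lifts. In particular, for every $v$,
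\begin{equation} \label{eqn:column}
\sum_{u \in G} F(u,v)^2 = \|f_{\hat v}\|^2 \geq K^{-2D} N.
\end{equation}
Lemma \ref{lem:push}, applied to $f_{\hat u}$, gives for every $u$
\begin{equation} \label{eqn:row}
c_R \sum_{v \in S_R} F(u,v)^2 \leq \eps_j N + \ip{(A_G - \rho) F_u}{F_u}.
\end{equation}

Now let $G$ be finite. Summing \eqref{eqn:row} over $u$ and using \eqref{eqn:column},
\begin{equation} \label{eqn:trace}
c_R K^{-2D} N \, |S_R| \leq \eps_j N \, |G| + \tr \big( F (A_G - \rho) F \big).
\end{equation}
An $\ell^2$ norm is at most the $\ell^1$ norm, so the row sums of $F$ are at most $2^j$ by
Lemma \ref{lem:test}(1). As $F$ is symmetric and non-negative, $\|F\| \leq 2^j$.
Computing the trace in an orthonormal eigenbasis $(\varphi_i)$ of $A_G$, we find
$$ \tr \big( F (A_G - \rho) F \big) = \sum_i \big( \lm_i(G) - \rho \big) \|F \varphi_i\|^2
\leq 4^j \, \eta(G) \, |G|. $$
Divide \eqref{eqn:trace} by $N|G|$ and recall that $N \geq 1$. This proves the proposition with
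$C = K^{2D}/c_R$, and completes the proof of Theorem \ref{thm:main}. \qed

\section{Spectral gap and spectral rigidity} \label{sec:more}

\subsection{The gap for a single graph}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Here every vertex belongs to $S_R$. Fix $x \in T$. Lemma \ref{lem:push} gives
$\rho(G) \|f_x\|^2 \geq \ip{A_T f_x}{f_x} + c_R \|f_x\|^2$.
Divide by $\|f_x\|^2$ and let $j \to \infty$, using Lemma \ref{lem:test}(3).
\end{proof}

Taking $R$ to be the diameter shows that $\lm_1(G) > \rho(T)$ for every finite connected graph with
at least two cycles. For completeness we recall the converse, with the argument of
\cite[Proposition 4.1]{HR}. The proof above, with the last term dropped, shows that
$\rho(G) \geq \rho(T)$ always. A tree is its own cover. If $G$ has exactly one cycle, then $T$ is a
two-sided chain of copies of a spanning tree of $G$. Placing a top eigenvector of $G$ on $m$
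consecutive copies gives a Rayleigh quotient of at least $\lm_1(G) - 2/m$, so $\rho(T) = \lm_1(G)$.

\subsection{Unimodular networks}

A random rooted connected graph $(\G,o)$ is \emph{unimodular} \cite{AL} if it obeys the mass transport
principle
$$ \E \sum_{v} \Phi(\G,o,v) = \E \sum_{u} \Phi(\G,u,o) $$
for all non-negative, measurable, isomorphism-invariant $\Phi$. Its spectral radius is
$\rho(\G,o) = \lim_k (\E W_{2k})^{1/2k}$, where $W_{2k}$ is the number of closed walks of length $2k$ from $o$.

\begin{theorem}[Huang--Rahman] \label{thm:rigid}
Let $T$ be a locally finite tree on whose vertices $\Aut(T)$ has finitely many orbits.
Let $(\G,o)$ be unimodular and, almost surely, infinite with universal cover $T$.
If $\rho(\G,o) = \rho(T)$, then $\G \cong T$ almost surely.
\end{theorem}

This is \cite[Theorem 3]{HR} together with the extension noted there. Indeed, a local limit of finite
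graphs covered by $T$ is unimodular. Its cover is $T$ because the $r$-ball of a graph determines the
$r$-ball of its cover, and $T$ has only finitely many rootings up to isomorphism.

\begin{proof}
For $\lm > \rho(T)$ we have $\E \sum_k \lm^{-2k} W_{2k} < \infty$. So \eqref{eqn:walks} gives
$\|A_{\G}\| \leq \rho(T)$ almost surely, and the last term of \eqref{eqn:row} is at most $0$.
The number $F(u,v)$ is an isomorphism invariant of $(\G,u,v)$, and truncating the series for $Q$ shows
that it is measurable. By \eqref{eqn:row}, mass transport and \eqref{eqn:column},
$$ \eps_j N \geq c_R \, \E \sum_{v \in S_R} F(o,v)^2
= c_R \, \E \Big[ \mathbf{1}_{\{o \in S_R\}} \sum_u F(u,o)^2 \Big]
\geq c_R K^{-2D} N \, \pr{o \in S_R}. $$
Dividing by $N$ and letting $j \to \infty$ gives $\pr{o \in S_R} = 0$ for every $R$.

Take $U$ as in Lemma \ref{lem:isolated}, and let each vertex of $U$ send unit mass to every vertex
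within distance $s$ of it. Each vertex of $U$ sends at least $s$, and each vertex of $\G$ receives at most
$K^{2r}$. Hence
$$ \pr{B_r(o) \text{ contains a cycle}} = \pr{o \in U} \leq K^{2r}/s. $$
This holds for all $r$ and $s$, so $\G$ is almost surely a tree and equals its universal cover.
\end{proof}

\section{Remaining questions} \label{sec:questions}

Huang and Rahman ask how fast the essential girth of Ramanujan graphs with a given universal cover
must grow. We have not addressed this. To extract a rate from Proposition \ref{prop:key} one needs a
bound on the decay of $\eps_j$, which is governed by the spectral measures of $T$ near $\rho(T)$.
We have also made no attempt to optimize the constant in Theorem \ref{thm:gap}, and we do not know its
best dependence on $R$ and $\Delta$.

\end{document}
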